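\documentclass{amsart}

\title{Unique supercompactness measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\newcommand{\p}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\restriction}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\begin{abstract}
We adapt the coding idea of \cite{eskew} to ultrafilters. If GCH holds and $\kappa$ is $\lambda$-supercompact, where $\lambda>\kappa$ is regular, then $\p_\kappa\lambda$ can be forced to carry exactly one normal measure, or any other nonzero number up to $\lambda$. This answers a question of Apter, Cummings, and Hamkins for regular $\lambda$ under GCH. We also obtain a model with a supercompact cardinal in which every such $\p_\kappa\lambda$ has a unique normal measure of order zero.
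\end{abstract}

\maketitle

\section{Introduction}

A \emph{normal measure} on $\p_\kappa\lambda$ is a normal, fine, $\kappa$-complete ultrafilter on that set. It has \emph{order zero} if $\kappa$ is not $\lambda$-supercompact in its ultrapower. Under GCH and for regular $\lambda$, there are at most $\lambda^{++}$ normal measures on $\p_\kappa\lambda$, and this bound is attained when $\kappa$ is $\lambda^+$-supercompact.\footnote{See \cite{srk} for background.} Apter, Cummings, and Hamkins produced models with exactly $\lambda^+$ of them and asked which numbers are possible \cite[Question 6]{ach}. As far as we know, no nonzero value below $\lambda^+$ has been shown consistent for any $\lambda>\kappa$.

More is known about normal measures on $\kappa$ itself. Friedman and Magidor \cite{fm} realized every number up to $\kappa^{++}$ by forcing over $L[U]$. Kaplan \cite{kaplan} showed how to give each normal measure of an arbitrary ground model a prescribed number of extensions, and Apter, Kaplan, and Poveda \cite{akp} applied this near supercompact cardinals, assuming consequences of the Ultrapower Axiom (UA). In these results, the initial uniqueness is supplied by an inner model or by UA. For $\p_\kappa\lambda$, Goldberg \cite{goldberg} proved from UA and GCH that the normal measures are linearly ordered by the Mitchell order, so that only one has order zero. But the consistency of UA with a $\kappa^+$-supercompact $\kappa$ is known only under an unproved iteration hypothesis. Here we obtain uniqueness by forcing alone.

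\begin{theorem}
\label{local}
Assume GCH. Suppose $\lambda>\kappa$ is regular, $\kappa$ is $\lambda$-supercompact, and $\tau$ is a cardinal with $1\leq\tau\leq\lambda$. Then there is a forcing extension preserving cofinalities and GCH in which $\p_\kappa\lambda$ carries exactly $\tau$ normal measures.
\end{theorem}

Thus every nonzero value up to $\lambda^{++}$ can occur. The construction can also be carried out at all regular cardinals together.

\begin{theorem}
\label{global}
If ZFC is consistent with a supercompact cardinal, then there is a model of ZFC+GCH with a supercompact cardinal in which, whenever $\lambda>\kappa$ is regular and $\kappa$ is $\lambda$-supercompact, exactly one normal measure on $\p_\kappa\lambda$ has order zero.
\end{theorem}

The guiding idea comes from Eskew's rigid ideals \cite{eskew}, which build on \cite{ce}. One records the intended embedding in upward absolute statements, and then records the objects added by the recording, until there is no room left for a second embedding. A similar self-coding is used in \cite{fm}. There, however, the lifts of an embedding $j:V\to M$ are few because the generic over $M$ is almost generated by the image of the generic $G$ over $V$. This is not available for $\lambda>\kappa$: if the preparatory forcing has size at most $\lambda$, then $j[G]$ belongs to $M[G]$. We therefore code the null sets of one chosen lift, including those created by the coding.

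The obstacle is that the code must be generic over $M$, although no normal measure belongs to its own ultrapower. We get around this by placing the code on a club in $\lambda^+$ which is almost contained in every club of $M$. The gaps of this club leave room to make the whole sequence generic, and the code is read off using stationarity, which the ultrapower computes incorrectly. Hiding information in a generic in this manner is reminiscent of \cite{pr} and \cite{fh}. We also borrow the technique of shooting clubs along a sequence of master conditions from \cite{jmmp}, partial master conditions from \cite{magidor}, and lottery sums from \cite{lottery}.

Section \ref{codesec} describes the coding poset. Theorem \ref{local} is proved in Section \ref{localsec}, and Theorem \ref{global} in Section \ref{globalsec}.

We use the following game on a poset. In round $k$, player II plays $u_k$ below all earlier moves, with $u_0=1$, and then player I plays $v_k\leq u_k$. The poset is \emph{$\theta$-strategically closed} if II has a strategy that lets her move in every round $k<\theta$. Both of our iterations have Easton support and are defined over a model of GCH. Their $\alpha$th iterands are $\alpha$-strategically closed, preserve cofinalities and GCH, and have size below the next limit of nontrivial stages. By the usual factoring arguments \cite{cummings}, such an iteration preserves cofinalities and GCH, and its tail after any stage is $\beta$-strategically closed, where $\beta$ is the next nontrivial stage.

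We close the introduction with a form of Solovay's lemma \cite{solovay}. Let $t$ be a function from an ordinal $\delta$ to the ordinals. If $\cf(\delta)>\omega$, its \emph{trace} is
\[
\tr(t)=\{i:\{\beta<\delta:\cf(\beta)=\omega\text{ and }t(\beta)=i+1\}\text{ is stationary in }\delta\}.
\]
Otherwise $\tr(t)=\emptyset$. When an embedding $j$ and a cardinal $\lambda$ are given, $\delta^*$ denotes $\sup j[\lambda]$.

\begin{lemma}
\label{solovay}
Let $j:V\to N$ be an elementary embedding of transitive models with $j\res\lambda\in N$. Suppose $\lambda$ is regular and uncountable in both models, and that they agree on which ordinals below $\lambda$ have cofinality $\omega$. Let $s:\lambda\to\lambda$ and $t:\delta^*\to j(\lambda)$ be in $N$, with $t(j(\beta))=j(s(\beta))$ for all $\beta<\lambda$. If $N\models\tr(s)=\lambda$, then $N\models\tr(t)=j[\lambda]$.
\end{lemma}

\begin{proof}
Work in $N$. The map $\beta\mapsto\sup j[\beta]$ is increasing and continuous on the limit ordinals below $\lambda$, is cofinal in $\delta^*$, and agrees with $j$ on $\cof(\omega)$. So a subset of $\delta^*\cap\cof(\omega)$ is stationary iff its preimage under $j$ is stationary in $\lambda$. The preimage of $t^{-1}\{\iota+1\}$ is $s^{-1}\{i+1\}$ if $\iota=j(i)$, and is empty if $\iota\notin j[\lambda]$.
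\end{proof}

\section{A coding poset}
\label{codesec}

Throughout this section, GCH holds and $\kappa<\lambda$ are regular and uncountable. We construct a forcing that takes a list of names for subsets of $\p_\kappa\lambda$ and makes most of them null for every normal measure.

\begin{theorem}
\label{coding}
Let $Z\subseteq\p_\kappa\lambda$. To each function $e$ whose domain is an ordinal $\leq\lambda^+$, one can assign a $\lambda$-strategically closed, $\lambda^+$-c.c.\ poset $\bC_e$, so that each $\bC_{e\res\xi}$ is a regular suborder of $\bC_e$ and the following holds. Suppose $\dom e=\lambda^+$ and $g\subseteq\bC_e$ is generic. Let $V'\supseteq V[g]$ be a model with the same subsets of $\lambda$, in which $W$ is a normal measure on $\p_\kappa\lambda$ containing $Z$. Then in $V'$, $e(\xi)^g\notin W$ for club many $\xi<\lambda^+$.
\end{theorem}

Here and below, $e(\xi)$ is read as the empty name unless it is a $\bC_{e\res\xi}$-name.

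The posets depend on a \emph{frame} for $(\kappa,\lambda)$, which consists of:
\begin{enumerate}
\item the set $Z$;
\item surjections $b_\xi:\lambda\to\xi$, for $0<\xi<\lambda^+$;
\item functions $D_\eta$, for $\eta<\lambda^+$, each assigning to every limit $\delta<\lambda$ a club $D_\eta(\delta)\subseteq\cf(\delta)^+$.
\end{enumerate}
Fix a frame, and let $F_\xi(\beta)=\ot b_\xi[\beta]$ for $\beta<\lambda$. If $\xi<\xi'$, then $F_\xi<F_{\xi'}$ on a club. So for any set of fewer than $\lambda$ indices, there is $\beta$ such that $\xi\mapsto F_\xi(\beta)$ is injective on that set.

Put $Y_0=\emptyset$. For $\xi>0$, let $Y_\xi$ be the set of nonempty $x\in Z$ that have no largest element, are closed under $F_\xi$, and satisfy
\[
\ot b_\xi[x]\in D_\eta(\sup x)\quad\text{for all }\eta\in b_\xi[x].
\]
Suppose $j$ is an elementary embedding with critical point $\kappa$ and $j(\kappa)>\lambda$, whose target model contains $j\res\lambda$. Then $j[\lambda]$ is closed under $j(F_\xi)$, and its image under $j(b_\xi)$ is $j[\xi]$. Hence for $\xi>0$,
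\begin{equation}
\label{fast}
j[\lambda]\in j(Y_\xi)\iff j[\lambda]\in j(Z)\text{ and }\xi\in j(D_\eta)(\delta^*)\text{ for all }\eta<\xi.
\end{equation}

We define $\bC_e$ by recursion on $\dom e$. Apart from a greatest element, its conditions are the pairs $p=(s^p,c^p)$ such that:
\begin{enumerate}[(a)]
\item $s^p:\gamma^p+1\to\lambda$ for some $\gamma^p<\lambda$, called the \emph{height} of $p$.
\item $c^p$ is a function on a set $a^p\subseteq\dom e$ of size $<\lambda$, called the \emph{support} of $p$, and each $c^p(\xi)$ is a closed subset of $\gamma^p+1$.
\item For $\xi\in a^p$, the pair $p\res\xi:=(s^p,c^p\res\xi)$ is in $\bC_{e\res\xi}$, and for each $\delta\in c^p(\xi)$ it forces $\tr(s^p\res\delta)\notin Y_\xi\cap e(\xi)$.
\end{enumerate}
We put $q\leq p$ when $s^q\supseteq s^p$, $a^q\supseteq a^p$, and $c^q(\xi)\cap(\gamma^p+1)=c^p(\xi)$ for all $\xi\in a^p$.

Clause (c) for a pair $q$ will always be checked by induction on $\xi$. For given $\xi$ and $\delta$, it is automatic if $\tr(s^q\res\delta)\notin Y_\xi$, or if $\delta\in c^p(\xi)$ for some condition $p$ that $q$ extends.

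In particular, if $q\in\bC_{e\res\xi}$ extends $p\res\xi$, then adding the remaining coordinates of $p$ to $q$ gives a common extension. So $\bC_{e\res\xi}$ is a regular suborder of $\bC_e$. Likewise, $p$ and $q$ are compatible if $s^p=s^q$ and $c^p,c^q$ agree on their common domain. The $\Delta$-system lemma now gives the $\lambda^+$-c.c. Note that $|\bC_e|\leq\lambda^+$, and $|\bC_e|=\lambda$ if $\dom e<\lambda^+$.

\begin{lemma}
\label{limit}
Suppose $A\subseteq\bC_e$ is directed, $|A|<\lambda$, and the heights of its members have no maximum. Let $\delta$ be their supremum, and let $t=\bigcup_{p\in A}s^p$. If $\tr(t)$ is empty or not in $Z$, then for each $i<\lambda$, $A$ has a lower bound $q$ with $s^q=t\cup\{(\delta,i)\}$ and $a^q=\bigcup_{p\in A}a^p$.
\end{lemma}

\begin{proof}
Let $c^q(\xi)=\{\delta\}\cup\bigcup\{c^p(\xi):p\in A,\ \xi\in a^p\}$. By directedness, this set is closed and $q$ extends each member of $A$. Clause (c) holds at $\delta$ because $\tr(t)$ is in no $Y_\xi$.
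\end{proof}

\begin{lemma}
\label{strategy}
$\bC_e$ is $\lambda$-strategically closed, by a strategy that makes no reference to $e$ and introduces no new coordinates. If $g$ is generic, then $s=\bigcup_{p\in g}s^p$ has trace $\lambda$, and each $C_\xi=\bigcup\{c^p(\xi):p\in g,\ \xi\in a^p\}$ is club in $\lambda$.
\end{lemma}

\begin{proof}
In successor rounds, II appends a $0$ to the first component of I's last move. In limit rounds, the heights of her earlier moves form a closed unbounded set on which $t$ is $0$. So $\tr(t)=\emptyset$, and she applies Lemma \ref{limit} with $i=0$.

Each $C_\xi$ is closed by the definition of the order. It is unbounded since clause (c) is vacuous for successor $\delta$. Given $i<\lambda$ and a name $\dot C$ for a club, build below any condition a descending sequence $\la p_n:n<\omega\ra$ such that $p_{n+1}$ forces $\dot C$ to meet $(\gamma^{p_n},\gamma^{p_{n+1}})$. Lemma \ref{limit} gives a lower bound forcing $\delta\in\dot C$ and $s(\delta)=i+1$, where $\cf(\delta)=\omega$. Thus $i\in\tr(s)$.
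\end{proof}

It follows that $\bC_e$ adds no ${<}\lambda$-sequences and preserves cofinalities and GCH.

\begin{proof}[Proof of Theorem \ref{coding}]
Let $j$ be the ultrapower embedding of $V'$ by $W$. Lemma \ref{solovay} gives $\tr(j(s)\res\delta^*)=j[\lambda]$. For every $\xi$ we have $\delta^*\in j(C_\xi)$, so by clause (c), $Y_\xi\cap e(\xi)^g\notin W$. Each $j(D_\eta)(\delta^*)$ is club in $\lambda^+$. By (\ref{fast}), $Y_\xi\in W$ for all nonzero $\xi$ in the diagonal intersection of these clubs.
\end{proof}

The next lemma provides master conditions. Since supports may have size $\geq\kappa$, we must deal with coordinates outside the range of the embedding. This is the purpose of the functions $F_\xi$.

\begin{lemma}
\label{master}
Let $g\subseteq\bC_e$ be generic over $V$, and let $j:V\to N$ and $\lambda$ be as in Lemma \ref{solovay}. Assume that $g$ and $j\res\bC_e$ are in $N$, and that in $N$, $\tr(s)=\lambda$ and $|\bC_e|<j(\lambda)$. Suppose $\rho\leq j(\dom e)$ and $r\in j(\bC_e)$ satisfy:
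\begin{enumerate}
\item $a^r\subseteq\rho$, and $r\leq j(p)\res\rho$ for all $p\in g$;
\item $r\Vdash j[\lambda]\notin j(Y_\xi)\cap j(e(\xi))$ whenever $\xi\in\dom e$ and $j(\xi)\geq\rho$.
\end{enumerate}
Then some $r'\leq r$ is a lower bound of $j[g]$.
\end{lemma}

\begin{proof}
By (1), $r$ has height at least $\delta^*$, and by Lemma \ref{solovay}, $\tr(s^r\res\delta^*)=j[\lambda]$. Form $r'$ by adding to $r$ each coordinate $\iota\geq\rho$ in $\bigcup_{p\in g}j(a^p)$, with
\[
c^{r'}(\iota)=\{\delta^*\}\cup\bigcup\{c^{j(p)}(\iota):p\in g,\ \iota\in j(a^p)\}.
\]
These sets are closed, there are fewer than $j(\lambda)$ of them, and $r'$ extends every $j(p)$. It remains to check clause (c) at a new coordinate $\iota\in j(a^p)$, for $\delta=\delta^*$.

If $\iota$ is in the range of $j$, this follows from (2). Otherwise, choose $\beta<\lambda$ such that $\xi\mapsto F_\xi(\beta)$ is injective on $a^p\setminus\{0\}$. If $j(\vec F)_\iota(j(\beta))=j(\gamma)$ for some $\gamma$, then by elementarity there is $\xi\in a^p$ with $F_\xi(\beta)=\gamma$, and injectivity gives $\iota=j(\xi)$. So $j[\lambda]$ is not closed under $j(\vec F)_\iota$, and therefore is not in $j(\vec Y)_\iota$.
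\end{proof}

For $\rho=0$, hypothesis (1) is satisfied by each of the conditions
\[
r_i=\Big(\bigcup_{p\in g}j(s^p)\cup\{(\delta^*,i)\},\ \emptyset\Big),\qquad i<\lambda.
\]

Finally, let $\bE$ be the set of functions from ordinals below $\lambda^+$ into $H_{\lambda^+}$, ordered by extension. It is $\lambda^+$-closed and has size $\lambda^+$. We call $\bQ=\bE*\bC_{\dot e}$, where $\dot e$ names the generic function, the \emph{free poset} of the frame. It is $\lambda$-strategically closed and preserves cofinalities and GCH. We identify $e\in\bE$ with $(e,1)\in\bQ$.

\section{Few normal measures}
\label{localsec}

Suppose $\dom e=\lambda^+$, $g\subseteq\bC_e$ is generic, and in the extension $\mathcal U$ is a family of normal measures on $\p_\kappa\lambda$. We say that $e$ \emph{codes} $\mathcal U$ if each $X\subseteq\p_\kappa\lambda$ that is in no member of $\mathcal U$ equals $e(\xi)^g$ for stationarily many $\xi\in\lambda^+\cap\cof(\omega)$.

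\begin{lemma}
\label{unique}
Suppose $e$ codes $\{U_i:i<\tau\}$, where $\tau\leq\lambda$. Then every normal measure on $\p_\kappa\lambda$ containing $Z$ is one of the $U_i$. This remains true after any proper forcing that adds no subsets of $\lambda$.
\end{lemma}

\begin{proof}
If $W$ is another one, choose $X_i\in W\setminus U_i$ for each $i$. The set
\[
X=\{x:x\in X_i\text{ for all }i\in x\cap\tau\}
\]
is in $W$ by normality, and in no $U_i$ by fineness. Proper forcing preserves stationary subsets of $\cof(\omega)$. So $e(\xi)^g\in W$ for stationarily many $\xi$, contrary to Theorem \ref{coding}.
\end{proof}

For the next two lemmas, assume GCH, and let $j:V\to M$ be the ultrapower by a normal measure on $\p_\kappa\lambda$, where $\lambda>\kappa$ is regular. Recall that $j(\lambda^+)=\sup j[\lambda^+]$ has cardinality $\lambda^+$. Let $\bP\in M$ be a poset with a dense subset of size $\leq\lambda$ which preserves cofinalities and GCH. Let $G\subseteq\bP$ be generic, and put $V_1=V[G]$ and $M_1=M[G]$. Then $M_1$ is closed under $\lambda$-sequences from $V_1$, and every club of $\lambda^+$ in $M_1$ contains one from $M$.

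Given $Z\subseteq\p_\kappa\lambda$ in $V_1$, fix a frame with $\vec b,\vec D\in M$, where $\vec D$ lists all functions of the required form that lie in $V$. This is possible as $V$ and $M$ have the same $H_{\lambda^+}$. Let $\bQ$ be the free poset of this frame in $M_1$. The models $V_1$ and $M_1$ compute $\bE$, and $\bC_e$ for $e\in\bE$, in the same way. Put
\[
K=\{\xi<\lambda^+:\xi\in j(D_\eta)(\delta^*)\text{ for all }\eta<\xi\}.
\]

\begin{lemma}
\label{gap}
If $E\in M_1$ is dense in $\bE$, then each $e\in\bE$ has an extension $e'\in E$ such that $e'(\xi)=\emptyset$ for all $\xi\in K\cap(\dom e'\setminus\dom e)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{solovay} to any function in $V$ with trace $\lambda$. This shows that $j[\lambda]$, and hence every element of $M$, has the form $j(F)(\delta^*)$ for a function $F$ on $\lambda$. So each club of $\lambda^+$ in $M$ is $j(D_\eta)(\delta^*)$ for some $\eta$.

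In $M_1$, choose for each $\xi\geq\dom e$ some $e_\xi\in E$ that extends $e$ and has value $\emptyset$ on $[\dom e,\xi]$. Take $\eta$ such that all points of $j(D_\eta)(\delta^*)$ are closed under $\xi\mapsto\dom e_\xi$, and take $\xi>\eta,\dom e$. Every point of $K$ above $\xi$ lies in $j(D_\eta)(\delta^*)$, and so exceeds $\dom e_\xi$. Thus $e'=e_\xi$ works.
\end{proof}

\begin{lemma}
\label{core}
Suppose that in $M_1$, $\dot\bT$ is a $\bQ$-name for a $\lambda^+$-strategically closed poset with a dense subset of size $\leq j(\lambda)$. Suppose $\bQ*\dot\bT$ forces that the extension has the form $M[\hat G]$, where $\hat G\supseteq j[G]$ is $j(\bP)$-generic over $M$. Let $1\leq\tau\leq\lambda$. Then there is $e\in V_1$ such that $\bC_e$ forces over $V_1$ that $e$ codes a family of exactly $\tau$ normal measures, each derived from a lift of $j$.
\end{lemma}

\begin{proof}
After forcing with $\bQ*\dot\bT$ over $V_1$, $j$ lifts to $j:V_1\to M[\hat G]$. For each $y\in V_1$, applying $j$ to a $\bP$-name for $y$ gives a $\bQ*\dot\bT$-name in $M_1$ for $j(y)$. Any $\lambda$-sequence of such names is in $M_1$. Forcing statements about $\bQ$ will be evaluated in $M_1$.

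For $e\in\bE$, let $\dot\bR_e$ be a $\bQ$-name for $\bT*j(\bC_e)$. If $e\subseteq e'$, then $\dot\bR_e$ is forced to be a regular suborder of $\dot\bR_{e'}$. Combining a strategy for $\bT$ with that of Lemma \ref{strategy} gives a name for a strategy for II in $\dot\bR_e$, which does not depend on $e$. Call a $\bQ$-name $v\in M_1$ a \emph{master for $e$} if $e$ forces that $v\in\dot\bR_e$, and that $v\leq(1,j(p))$ for each $p\in\bC_e$ lying in the generic filter for $\bC_{\dot e}$.

Work in $V_1$. We construct a continuous increasing sequence $\la e_k:k<\lambda^+\ra$ in $\bE$, with $e_0=\emptyset$, and $\bQ$-names $u^i_k,v^i_k\in M_1$ for $i<\tau$, such that:
\begin{enumerate}
\item $e_k$ forces that $u^i_k\in\dot\bR_{e_k}$ is the move given by the strategy after the play $\la u^i_l,v^i_l:l<k\ra$.
\item $v^i_k$ is a master for $e_{k+1}$, and $e_{k+1}\Vdash v^i_k\leq u^i_k$.
\end{enumerate}
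Each proper initial segment of the construction will be in $M_1$, by closure.

We need some bookkeeping. List the dense subsets of $\bE$ in $M_1$ as $\la E_k:k<\lambda^+\ra$. List $H_{\lambda^+}$ as $\la\dot X_k:k<\lambda^+\ra$, so that each element appears at stationarily many $k$ of cofinality $\omega$. For each $l$, $\dot\bR_{e_l}$ is forced to have a dense subset of size $j(\lambda)$. So in $M_1$, $j(\lambda^+)$ names for dense subsets suffice for genericity, and $|j(\lambda^+)|=\lambda^+$ in $V_1$. We arrange that each such name is assigned to some step $k\geq l$, with at most one per step.

At step $k$, choose the $u^i_k$ according to (1). Call a $\bC_{e_k}$-name $\dot X$ \emph{$k$-null} if
\[
e_k\Vdash_\bQ\text{ ``for all $i<\tau$, $u^i_k$ forces $j[\lambda]\notin j(\dot X)$.''}
\]
Append one value to $e_k$, namely $\dot X_k$ if it is a $k$-null name, and $\emptyset$ otherwise. Then use Lemma \ref{gap} to extend further to $e_{k+1}\in E_k$.

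To find masters, consider any extension by $\bQ*\dot\bT$ in which $e_{k+1}$ and the first component of $u^i_k$ are in the generic. We apply Lemma \ref{master} to $j:V_1\to M[\hat G]$ and $\bC_{e_{k+1}}$. Its standing assumptions follow from Lemma \ref{strategy}, since $\bT$ adds no subsets of $\lambda$. If $k=0$, take $r=r_i$ and $\rho=0$. If $k>0$, let $r$ be the second component of $u^i_k$, and let $\rho=\sup_{l<k}j(\dom e_{l+1})$.

The first hypothesis of that lemma holds because the strategy introduces no coordinates and the $v^i_l$ are masters. The second concerns the ordinals $\xi\in\dom e_{k+1}\setminus\dom e_k$. If $\xi\notin K$, then $j[\lambda]\notin j(Y_\xi)$ by (\ref{fast}). If $\xi\in K$, then $e_{k+1}(\xi)$ is empty or $k$-null. So the lemma applies, and by the maximal principle there is a master for $e_{k+1}$ below $u^i_k$, whose second component extends $r$. Strengthen it to a name $v^i_k$ that is forced to lie below a member of the dense set assigned to step $k$. This completes the construction.

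The function $e=\bigcup_k e_k$ belongs to $V_1$ and is $\bE$-generic over $M_1$. Let $g\subseteq\bC_e$ be generic over $V_1$. Then $e*g$ is $\bQ$-generic over $M_1$, and we use it to evaluate the names $u^i_k$. For each $i$, their first components generate a $\bT$-generic filter over $M_1[e*g]$. This gives a lift $j_i:V_1\to M[\hat G_i]$. Their second components generate a filter $g_i$ on
\[
j_i(\bC_e)=\bigcup_{l<\lambda^+}j_i(\bC_{e_l}).
\]
By the chain condition, each maximal antichain of this poset in $M[\hat G_i]$ is contained in some $j_i(\bC_{e_l})$. So the bookkeeping makes $g_i$ generic. By (2), $j_i[g]\subseteq g_i$. Hence $j_i$ extends to $V_1[g]$, and
\[
U_i=\{X\subseteq\p_\kappa\lambda:j[\lambda]\in j_i(X)\}
\]
is a normal measure in $V_1[g]$. Since $r_i\in g_i$, we have $j_i(s)(\delta^*)=i$. So $U_i$ is the only one of these measures that contains $\{x:s(\sup x)=\ot(x\cap i)\}$.

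\begin{claim}
$e$ codes $\{U_i:i<\tau\}$.
\end{claim}

Suppose $X$ is in no $U_i$. By the chain condition, $X$ has a $\bC_{e_l}$-name $\dot X\in H_{\lambda^+}$ for some $l$. By the bookkeeping, there is $k>l$ such that $e_k$ forces every $u^i_k$ to decide whether $j[\lambda]\in j(\dot X)$. In $M_1[e*g]$, all of these decisions are negative. So there are $m\geq k$ and $p\in g\cap\bC_{e_m}$ such that $(e_m,p)$ forces them all to be negative. Let $\dot X'\in H_{\lambda^+}$ be a $\bC_{e_m}$-name that denotes $\dot X$ if $p$ is in the generic filter, and $\emptyset$ otherwise. Its value under $g$ is $X$.

We check that $\dot X'$ is $n$-null for all $n>m$. Consider any $\bQ$-generic containing $e_n$. If its second part contains $p$, then each $u^i_n\leq u^i_k$ forces $j[\lambda]\notin j(\dot X)\supseteq j(\dot X')$. If not, it contains some $p'\in\bC_{e_m}$ incompatible with $p$. Then $u^i_n\leq v^i_m\leq(1,j(p'))$, so $u^i_n$ forces $j(\dot X')=\emptyset$.

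Now $\dom e_n=n$ for club many $n$. Hence $e(n)=\dot X'$ for stationarily many $n$ of cofinality $\omega$, and this set remains stationary in $V_1[g]$ by the chain condition. This proves the claim and the lemma.
\end{proof}

If $\kappa$ is $\lambda$-supercompact, then any normal measure on $\p_\kappa\lambda$ that minimizes $j(\kappa)$ has order zero. We apply Lemma \ref{core} to such a measure.

\begin{proof}[Proof of Theorem \ref{local}]
Let $j:V\to M$ be the ultrapower by a normal measure of order zero. For $\alpha<\kappa$, let $f(\alpha)$ be the least regular $\nu\in[\alpha,\kappa)$ such that $\alpha$ is not $\nu$-supercompact, and let $f(\alpha)=\alpha$ if there is none. For regular $\nu\in[\kappa,\lambda)$, a normal measure on $\p_\kappa\nu$ has size at most $\lambda$ and thus belongs to $M$. So $j(f)(\kappa)=\lambda$.

Let $\bP$ be the Easton-support iteration of length $\kappa$ that is nontrivial exactly at the inaccessible $\alpha$ with $f[\alpha]\subseteq\alpha<f(\alpha)$. At such $\alpha$, it uses the lottery sum of the free posets of all frames for $(\alpha,f(\alpha))$. In other words, the generic selects one of these posets and is generic for it. Then $\bP$ has size $\kappa$ and preserves cofinalities and GCH.

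Let $G\subseteq\bP$ be generic, take $Z=\p_\kappa\lambda$ in $V[G]$, and choose a frame as above. Stage $\kappa$ of $j(\bP)$ can select its free poset $\bQ$. Below that choice, $j(\bP)$ factors as $\bP*\dot\bQ*\dot\bT$. The next nontrivial stage is an inaccessible of $M$ above $\lambda$, so $\dot\bT$ is forced to be $\lambda^+$-strategically closed. Also, $j$ fixes the conditions of $\bP$. Lemma \ref{core} therefore gives $e\in V[G]$ such that, after forcing with $\bC_e$, $e$ codes a family of $\tau$ normal measures. By Lemma \ref{unique}, there are no others.
\end{proof}

A Laver function for $\lambda$-supercompactness \cite{diamond} is a function $\ell:\kappa\to V_\kappa$ such that each element of $H_{\lambda^+}$ is $j_U(\ell)(\kappa)$ for some normal measure $U$ on $\p_\kappa\lambda$. This requires $2^\lambda$ measures. So in the models of Theorem \ref{local}, $\kappa$ is $\lambda$-supercompact but has no such function. We also get a result for some singular cardinals.

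\begin{corollary}
Assume GCH. Suppose $\cf(\mu)<\kappa<\mu$, $\kappa$ is $\mu$-supercompact, and $1\leq\tau\leq\mu^+$ is a cardinal. Then there is an extension preserving cofinalities and GCH in which $\p_\kappa\mu$ carries exactly $\tau$ normal measures.
\end{corollary}

\begin{proof}
In any model of GCH, fix a bijection $\pi:\p_\kappa\mu\to\mu^+$. For $x\in\p_\kappa\mu$, let $h(x)=\{\pi(y):y\subseteq x,\ |y|<|x\cap\kappa|\}$. Every $\mu$-supercompactness embedding $j$ satisfies $j(h)(j[\mu])=j[\mu^+]$. So $h$ and $x\mapsto x\cap\mu$ induce mutually inverse maps between the normal measures on $\p_\kappa\mu$ and those on $\p_\kappa\mu^+$. Now apply Theorem \ref{local} with $\lambda=\mu^+$.
\end{proof}

\section{A global result}
\label{globalsec}

We will need the following consequence of Hamkins' work on the approximation and cover properties.

\begin{theorem}[Hamkins \cite{hamkins}]
\label{closurepoint}
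Suppose $V[G]$ is obtained by adding a Cohen real and then forcing with an $\omega_1$-strategically closed poset. If $\kappa$ is $\lambda$-supercompact in $V[G]$, then it is $\lambda$-supercompact in $V$.
\end{theorem}

To prove Theorem \ref{global}, begin with a model of GCH that has a supercompact cardinal. If there is an inaccessible $\theta$ such that $V_\theta$ has a supercompact cardinal, pass to the least such $V_\theta$. We may thus assume:
\begin{itemize}
\item[($\dagger$)] If $\kappa$ is $\lambda$-supercompact, then $(\kappa,\lambda]$ contains no inaccessible cardinal.
\end{itemize}

Call a regular cardinal $\nu$ \emph{active} if it is not inaccessible and there is a largest inaccessible $\kappa_\nu<\nu$. We define a class-length iteration $\la\bP_\nu:\nu\in\mathrm{Ord}\ra$ with Easton support. It begins by adding a Cohen real and is otherwise nontrivial only at active stages. At an active $\nu$, work in $V[G_\nu]$ and let
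\[
Z_\nu=\{x\in\p_{\kappa_\nu}\nu:x\cap\kappa_\nu\text{ is inaccessible and not $\ot(x)$-supercompact}\}.
\]
Later stages do not change this set. A normal measure on $\p_{\kappa_\nu}\nu$ has order zero iff it contains $Z_\nu$.

Consider the frames for $(\kappa_\nu,\nu)$ with $Z=Z_\nu$. A \emph{good pair} consists of such a frame and a function $e:\nu^+\to H_{\nu^+}$ for which $\bC_e$ forces that $e$ codes a single normal measure, and that this measure contains $Z_\nu$. If there are good pairs, stage $\nu$ is the lottery sum of the corresponding posets $\bC_e$. If not, it is the lottery sum of the free posets of these frames.

The iteration preserves ZFC, cofinalities, and GCH. By Theorem \ref{closurepoint}, it creates no new instances of supercompactness. The tail after stage $\lambda$ is $\lambda^+$-strategically closed, so it is proper and adds no subsets of $\lambda$. In view of Lemma \ref{unique}, Theorem \ref{global} now follows from the next lemma, which also shows that supercompact cardinals are preserved.

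\begin{lemma}
If $\lambda>\kappa$ is regular and $\kappa$ is $\lambda$-supercompact in $V$, then $\bP_\lambda$ forces that there is a good pair at stage $\lambda$.
\end{lemma}

\begin{proof}
Fix $\kappa$ and argue by induction on $\lambda$. Let $a$ be the set of regular cardinals in $(\kappa,\lambda)$. By ($\dagger$), each $\nu\in a\cup\{\lambda\}$ is active, with $\kappa_\nu=\kappa$. By induction, the stages in $a$ use good pairs. Supports are unrestricted on $a$, so densely many conditions select a name for a good pair at each $\nu\in a$. Let $\bP$ be $\bP_\lambda$ below such a condition. Its iterand at $\nu\in a$ has size $\nu^+$, so $\bP$ has a dense subset of size $\leq\lambda$. We pass to this subset when counting conditions. Let $G\subseteq\bP$ be generic.

Let $j:V\to M$ be the ultrapower by a normal measure on $\p_\kappa\lambda$ of order zero. Goodness at stage $\nu$ depends only on $H_{\nu^{++}}$, so by the closure of $M$, $j(\bP_\lambda)$ has $\bP_\lambda$ as an initial segment. By Theorem \ref{closurepoint} applied in $M$, there are no good pairs at stage $\lambda$ in $M[G]$. That stage can therefore select the free poset $\bQ$ of a frame chosen as in Section \ref{localsec}, with $Z=Z_\lambda$. The remaining tail is $\lambda^+$-strategically closed.

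We will find a condition $m$ in this tail which forces $j[G]$ into the generic. Given $m$, apply Lemma \ref{core} with $\tau=1$, where $\bT$ is the tail below $m$. By Theorem \ref{closurepoint} again, $\kappa$ is not $\lambda$-supercompact in the target model of the lift. So the resulting measure contains $Z_\lambda$, and we have a good pair.

The condition $m$ has support $j(a)$ and is defined by recursion. Let $\beta\in j(a)$, and let $N$ be an extension of $M[G]$ by the iteration up to $\beta$, whose generic selects $\bQ$ and contains $m\res\beta$. By induction, this generic contains $j(p)\res\beta$ for all $p\in G$. So in $N$,
\[
A=\{j(p)(\beta):p\in G\}
\]
is a directed subset, of size $\leq\lambda$, of the coding poset selected at $\beta$. It suffices to show that $A$ has a lower bound, and to let $m(\beta)$ name one.

Suppose first that $\beta=j(\nu)$ for some $\nu\in a$. Then $j$ lifts to $j:V[G_\nu]\to N$. The normal measure provided by stage $\nu$ is in $M[G_{\nu+1}]$, and $N$ has no further subsets of $\nu$. So $\kappa$ is $\nu$-supercompact in $N$, and hence $j[\nu]\notin j(Z_\nu)$. Lemma \ref{master}, applied at $\nu$ with $\rho=0$, gives the lower bound.

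Now suppose that $\beta\notin j[a]$. The ultrafilter on $a$ derived from $\beta$ is nonprincipal, and by ($\dagger$) it is not $\kappa^+$-complete. So there is $h:a\to\kappa$ in $V$ with $\kappa\leq j(h)(\beta)<j(\kappa)$. By genericity, the heights of members of $A$ have no maximum. Let $t:\delta\to\beta$ be the union of their first components. By Lemma \ref{limit}, we are done if $\cf(\delta)=\omega$, so assume otherwise.

\begin{claim}
$j(h)(\beta)\in\tr(t)$.
\end{claim}

Factor $G$ as $G_\kappa*G'$, and lift $j$ to $V[G_\kappa]$. In that model, let $\sigma$ be a countable set of conditions in the iteration over $a$. Call $q$ an \emph{$h$-bound} of $\sigma$ if it is a lower bound and for each $\nu\in a$,
\[
q\res\nu\Vdash s^{q(\nu)}\big(\sup\nolimits_{p\in\sigma}\gamma^{p(\nu)}\big)=h(\nu)+1.
\]
If $\sigma$ is a filter generic over a countable elementary submodel, then applying Lemma \ref{limit} at each coordinate gives an $h$-bound. This bound forces that $\sigma$ is the intersection of $G'$ with the submodel. Hence in $V[G]$, the set $S$ of countable $\sigma\subseteq G'$ that have an $h$-bound in $G'$ is stationary in $[G']^\omega$.

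The set $S$ has size at most $\lambda$, so it lies in $M[G]$, and it remains stationary in the proper extension $N$. Thus the ordinals $\delta_\sigma=\sup_{p\in\sigma}\gamma^{j(p)(\beta)}$, for $\sigma\in S$, include a stationary subset of $\delta\cap\cof(\omega)$. If $q\in G'$ is an $h$-bound of $\sigma$, then $j(q)$ is a $j(h)$-bound of $j(\sigma)=j[\sigma]$. So $t(\delta_\sigma)=j(h)(\beta)+1$, which proves the claim.

Distinct members of $\tr(t)$ correspond to disjoint stationary subsets of $\delta$, so $|\tr(t)|\leq\cf(\delta)\leq\lambda$. If $\tr(t)\cap j(\kappa)$ were an inaccessible cardinal, then by the claim it would lie in $(\kappa,\lambda]$, contrary to ($\dagger$). So $\tr(t)\notin Z_\beta^N$, and Lemma \ref{limit} gives the lower bound.
\end{proof}

The restriction to order zero in Theorem \ref{global} is necessary, since for supercompact $\kappa$ the total number of normal measures on $\p_\kappa\lambda$ is as large as possible. Our method does not address singular $\lambda$ of cofinality at least $\kappa$. In that case there is no club filter on $\lambda$ with the completeness we used, and no reduction to $\lambda^+$.

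\end{document}
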